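\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Ampleness and nonpositive curvature]{Ampleness and Nonpositive Curvature in Random Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the ampleness of a random graph is measured by its spectral gap with respect to all CAT(0) spaces: at the threshold of $r$-ampleness this gap tends to $1-1/r$. In the multi-parameter random simplicial complex, the threshold of the resulting fixed point criterion coincides with the threshold of simple connectivity. We also prove that sparse 2-complexes are almost nonpositively curved. In particular, a random triangular group of any density below $1/2$ acts metrically properly on a CAT(1) complex, with generators moving a point arbitrarily little.
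\end{abstract}
\maketitle

\section{Introduction}

Dense random complexes are highly connected because every small subcomplex extends by a new vertex in all possible ways. Even-Zohar, Farber and Mead \cite{EFM} call a complex $r$-\emph{ample} if this holds for subcomplexes with at most $r$ vertices, and propose $r$ as a measure of resilience. Barmak \cite{Bar} confirmed that large $r$ forces high connectivity; see also \cite{BF}.

As a random complex becomes sparser it loses its ampleness one level at a time, and eventually it acquires a nontrivial hyperbolic fundamental group \cite{CF}. The classical spectral gap does not register this. The links remain almost perfect expanders, so that property (T) holds far below the threshold of simple connectivity \cite{Zuk,HKP}.

In this paper we consider instead the gap $\lambda(L)$ of a graph $L$ with respect to \emph{all} complete CAT(0) spaces. By the criterion of Wang and Izeki--Nayatani \cite{IN}, if all vertex links of a finite connected pure 2-complex satisfy $\lambda>1/2$, then its fundamental group fixes a point in every isometric action on such a space. We prove three results, each holding asymptotically almost surely (a.a.s.).
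\begin{enumerate}
\item[(A)] At the threshold where a random graph becomes $r$-ample, $r\ge2$, its gap is $1-1/r+o(1)$ (Theorem \ref{exact}).
\item[(B)] In the multi-parameter random simplicial complex, the criterion $\lambda>1/2$ has the same threshold as simple connectivity (Theorem \ref{multi}).
\item[(C)] For every density $d<1/2$ and every $\varepsilon>0$, a random triangular group acts on a CAT(1) complex with a quasi-isometrically embedded orbit, each generator moving the base point by at most $\varepsilon$ (Corollary \ref{zuk}).
\end{enumerate}
After rescaling, (C) gives displacement at most $1$ and curvature at most $\varepsilon^2$. We do not reach curvature $0$: we prove neither that these groups are CAT(0), nor that they act on a CAT(0) space without a fixed point.

Earlier fixed point theorems for random groups restrict the singularities of the target \cite{IN,IKN}. Earlier CAT(0) targets for which good expanders have a small gap are built from cones over graphs with few short cycles \cite{Gro2,Kon,MN}. These do not suffice near the critical density, where the links contain a great many 4-cycles. In Gromov's model, random groups are cubulated at densities below $1/6$ \cite{OW}, while a general hyperbolic group need not be CAT(0) \cite{OAI}.

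Our basic tool is a deformation of singular CAT(0) cones by convex functions. For Euclidean space it is the theorem that convex spacelike polyhedral hypersurfaces of Minkowski space are CAT(0) \cite{RH,CD,CDM}. It produces CAT(0) orthoscheme complexes, in the sense of \cite{BM}, for many lattices which are not modular; the modular case is in \cite{CCHO}. The counting functions $\delta$ and their closures are borrowed from Shelah--Spencer \cite{SS} and Hrushovski \cite{Hru}.

The paper is organised as follows. Section \ref{defs} contains the definitions, and \S\ref{lower} the lower bounds on $\lambda$. The deformation is described in \S\ref{deform}, and in \S\ref{sparse} we use it to bound $\lambda$ from above. In \S\ref{random} we deduce (A) and (B). The final \S\ref{groups} proves a deterministic theorem which implies (C).

\section{Definitions and first examples}\label{defs}

A \emph{Hadamard space} is a complete CAT(0) space. By the link of a vertex we mean the 1-skeleton of the link. A graph is $r$-\emph{ample} if for every set $U$ of at most $r$ vertices and every $A\subseteq U$, some vertex outside $U$ has $A$ as its set of neighbours in $U$. The links in an $(r+1)$-ample complex are $r$-ample graphs \cite{EFM}.

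\begin{definition}
Let $(x,y)$ be a uniformly random oriented edge of a finite graph $L$. Put
$$\lambda(L)=\inf\frac{\E\,d(f(x),f(y))^2}{2\min_z\E\,d(f(x),z)^2},$$
where the infimum is over all Hadamard spaces $Y$ and all $f:V(L)\to Y$ for which the denominator is positive.
\end{definition}

\begin{example}
The target $Y=\R$ alone gives the usual normalised spectral gap. For $G(N,N^{-\beta})$ this tends to $1$ for every $\beta<1$ \cite{HKP}. Theorem \ref{upper} will show that $\lambda\le1-\beta+o(1)$.
\end{example}

In a CAT(0) cone write $\ip ab=|a||b|\cos\angle(a,b)$, and let $a+b$ be twice the midpoint of $a$ and $b$. The function $\ip\cdot c$ is concave and $|c|$-Lipschitz, and
\begin{equation}\label{sum}
|a+b|^2=|a|^2+|b|^2+2\ip ab,\qquad \ip{a+b}c\ge\ip ac+\ip bc .
\end{equation}
The projection to the tangent cone at the barycentre of $f(x)$ is 1-Lipschitz and preserves distances to the barycentre. Hence
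\begin{equation}\label{cone}
1-\lambda(L)=\sup\E\ip{f(x)}{f(y)},
\end{equation}
over maps to CAT(0) cones with $\E|f(x)|^2=1$ and $\E\ip{f(x)}c\le0$ for all $c$.

A \emph{conical complex} is the Euclidean cone over a piecewise spherical simplicial complex $\Sigma$. Its \emph{cells} are the cones over the simplices. We always assume that there are finitely many shapes of cells, and use the following facts from \cite[I.7, II.3.14, II.5.4]{BH}.
\begin{enumerate}
\item[(F1)] A geodesic of length at most $\ell$ in $\Sigma$ is a broken line whose number of pieces is bounded in terms of $\ell$ and the set of shapes.
\item[(F2)] The cone is CAT(0) if and only if $\Sigma$ is CAT(1). This holds if and only if all vertex links of $\Sigma$ are CAT(1) and $\Sigma$ contains no isometrically embedded circle of length less than $2\pi$.
\end{enumerate}

\section{Expansion of ample graphs}\label{lower}

The lower bounds use the counting form of ampleness enjoyed by random and Paley graphs.

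\begin{prop}\label{low}
Fix $r\ge2$. Suppose that in a graph $L$ on $N\to\infty$ vertices all degrees are $(1+o(1))Np$, and every $r$ distinct vertices have $(1+o(1))Np^r$ common neighbours, where $Np^r\to\infty$. Then $\lambda(L)\ge1-1/r-o(1)$.
\end{prop}

\begin{proof}
Take $f$ as in \eqref{cone}, and a uniformly random ordered copy of $K_{r,r}$ with sides $x_1,\dots,x_r$ and $y_1,\dots,y_r$. Up to pointwise factors $1+o(1)$, each side is uniform among tuples of distinct vertices. Likewise each $(x_i,y_j)$ is a uniform edge, since an edge extends in $(1+o(1))(Np)^{r-1}(Np^r)^{r-1}$ ways.

Let $S$ be the sum of the $f(x_i)$, bracketed from the left, and define $S'$ in the same way from the $y_j$. For independent vertices, \eqref{sum} and induction give $\E|S|^2\le r$; this is Sturm's inductive mean \cite{St}. Therefore
$$r^2\,\E\ip{f(x)}{f(y)}\le\E\ip S{S'}+o(1)\le r+o(1).\qedhere$$
\end{proof}

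We need a strict improvement for $r=2$. Recall the theorem on counting extensions \cite{Sp,KV}. Given a rooted graph and a set $U$ of non-root vertices, let $e(U)$ count the edges inside $U$ or between $U$ and the roots. Suppose that $N^{|U|}p^{e(U)}\ge N^c$ for all nonempty $U$, with $c>0$ fixed. Then with probability $1-N^{-\omega(1)}$ every placement of the roots in $G(N,p)$ has $1+o(1)$ times the expected number of extensions.

\begin{prop}\label{strict}
For every $\beta<1/2$ there is $c>0$ such that for $p\ge N^{-\beta}$ one has $\lambda(G(N,p))\ge1/2+c$ with probability $1-N^{-\omega(1)}$.
\end{prop}

\begin{proof}
Choose $t\ge2$ with $\beta(2+4/(t-1))<1$. Consider disjoint pairs $A_0,\dots,A_t$, consecutive pairs being completely joined, with roots $A_0\cup A_t$. If $U$ misses some inner pair, then $e(U)\le2|U|$. Otherwise $|U|\ge t-1$ and $e(U)\le2|U|+4$. So in a uniformly random copy of this graph, $A_0$ and $A_t$ are independent and uniform, subject to being disjoint and up to factors $1+o(1)$. By the concentration of codegrees, each $A_i\cup A_{i+1}$ is a uniform $K_{2,2}$ in the same sense.

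Let $m_i$ be the midpoint of $f(A_i)$. Put $\mu=\E|m_0|^2$ and $\Delta^2=\E\,d(m_0,m_1)^2$. We omit terms $o(1)$. The previous proof gives $\mu\le1/2$ and
$$\E\ip{f(x)}{f(y)}\le\E\ip{m_0}{m_1}=\mu-\Delta^2/2 .$$
For a random $x\in A_0$ we have $\E\ip{m_0}{f(x)}=\mu$, whereas $\E\ip{m_t}{f(x)}\le0$. Hence $\mu\le(\E\,d(m_0,m_t)^2)^{1/2}\le t\Delta$, and
$$\E\ip{f(x)}{f(y)}\le\mu-\frac{\mu^2}{2t^2}\le\frac12-\frac1{8t^2}.\qedhere$$
\end{proof}

\section{Deformations of CAT(0) cones}\label{deform}

Let $\C$ be a CAT(0) conical complex and let $\varphi:\C\to\R$ be convex and linear on cells. In this setting the shape of a cell includes the restriction of $\varphi$ to it. The \emph{slope} at $q$ is
$$s(q)=\sup_{p\ne q}\frac{(\varphi(q)-\varphi(p))_+}{d(p,q)}.$$
Call $q$ \emph{stable} if $s(q)<1$. We assume that the set $\C^\varphi$ of stable points is nonempty.

\begin{theorem}\label{gauss}
The set $\C^\varphi$ is a subcomplex, and the quadratic form $Q=|\cdot|^2-\varphi^2$ is positive definite on its cells. With the path metric $d_Q$ given by these forms, $\C^\varphi$ is CAT(0).
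\end{theorem}

By convexity the slope can be computed locally, so it is constant on open cells. It is also lower semicontinuous, and at least $|\nabla(\varphi|_\sigma)|$ on the open cell $\sigma$. This proves the first sentence.

A nonzero slope equals $|\nabla(\varphi|_\tau)|$, where $\tau$ is the open cell entered by the steepest direction. So there are finitely many slopes. For small $\epsilon>0$, the function $(1+\epsilon)\varphi$ therefore has the same stable set and no slope equal to $1$. As $\epsilon\to0$ the resulting metrics converge to $d_Q$. Thus \emph{for the rest of this section we assume that every slope is either greater than $1$ or at most $s_0<1$}.

Put
$$\hat\varphi(p)=\min_q\big(\varphi(q)+d(p,q)\big).$$
The minimum exists, since the function minimised is convex and continuous, and $\varphi\ge-s_0|\cdot|$. A minimiser has slope at most $1$, so it is stable. The function $\hat\varphi$ is convex and 1-Lipschitz, and $\hat\varphi\le\varphi$ with equality exactly on $\C^\varphi$.

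\begin{lemma}\label{foot}
The minimiser is unique; we call it the \emph{foot} of $p$. The feet of a Lipschitz path $p_t$ form a path of $Q$-length at most
$$\int\big(|p_t'|^2-(\hat\varphi(p_t)')^2\big)^{1/2}dt .$$
In particular $d_Q(a,b)^2\le d(a,b)^2-(\varphi(a)-\varphi(b))^2$ for stable $a,b$.
\end{lemma}

\begin{proof}
Let $q_i$ be a minimiser for $p_i$, $i=1,2$. Put $r_i=d(p_i,q_i)$, $D=d(q_1,q_2)$ and $\Delta=\varphi(q_1)-\varphi(q_2)$. For the point $q$ at fraction $t$ of the way from $q_1$ to $q_2$, minimality and convexity give $d(p_1,q)\ge r_1+t\Delta$. With the CAT(0) inequality we get
$$r_1^2+2tr_1\Delta\le d(p_1,q)^2\le(1-t)r_1^2+t\,d(p_1,q_2)^2-t(1-t)D^2 .$$
Letting $t\to0$ gives $d(p_1,q_2)^2\ge D^2+r_1^2+2r_1\Delta$. Symmetrically, $d(p_2,q_1)^2\ge D^2+r_2^2-2r_2\Delta$. By Reshetnyak's quadrilateral inequality, the sum of the two left sides is at most $D^2+d(p_1,p_2)^2+2r_1r_2$. Since $\hat\varphi(p_1)-\hat\varphi(p_2)=\Delta+r_1-r_2$, this rearranges to
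\begin{equation}\label{chord}
D^2-\Delta^2\le d(p_1,p_2)^2-(\hat\varphi(p_1)-\hat\varphi(p_2))^2 .
\end{equation}
As $|\Delta|\le s_0D$, the foot is unique and depends on $p$ in a Lipschitz way. If $q_2$ is close to $q_1$ they share a stable cell, in which their squared $Q$-distance is $D^2-\Delta^2$. Integrating \eqref{chord} gives the bound on length. For the last statement take $p_t$ to be the geodesic from $a$ to $b$ and use Jensen's inequality.
\end{proof}

\begin{lemma}\label{bend}
Let $q$ be an interior point of a geodesic $\gamma$ of $\C^\varphi$, parametrised by $Q$-length. Let $\alpha,\beta\in T_q\C$ be its forward and backward velocities. Then
$$|\alpha+\beta|\le d\varphi(\alpha)+d\varphi(\beta).$$
Consequently $(\varphi+h)\circ\gamma$ is convex for every convex 1-Lipschitz function $h$ on $\C$.
\end{lemma}

\begin{proof}
Put $A=d\varphi(\alpha)$ and $B=d\varphi(\beta)$, so that $|\alpha|^2=1+A^2$ and $|\beta|^2=1+B^2$. Lemma \ref{foot}, applied near $q$, gives $4\le d(\alpha,\beta)^2-(A-B)^2$. Hence
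$$|\alpha+\beta|^2=2|\alpha|^2+2|\beta|^2-d(\alpha,\beta)^2\le(A+B)^2 .$$
Also $A+B\ge d\varphi(\alpha+\beta)\ge-s_0|\alpha+\beta|$, which excludes $A+B<0$. Finally, $\varphi+h$ is convex on the straight pieces of $\gamma$, and at $q$ its derivative jumps by at least $A+B+dh(\alpha+\beta)\ge0$.
\end{proof}

The next lemma is used only in \S\ref{groups}.

\begin{lemma}\label{enlarge}
Let $\C_0\subseteq\C$ be a convex subcomplex, also without slopes equal to $1$. Let $\gamma$ be a geodesic of $\C_0^\varphi$ whose ends are stable in $\C$. Then the path of feet of $\gamma$ in $\C$ is no longer than $\gamma$.
\end{lemma}

\begin{proof}
Parametrise $\gamma$ by $Q$-length on $[0,\ell]$, and put $g=\varphi\circ\gamma$ and $h=\hat\varphi\circ\gamma$. The function $g-h$ is nonnegative and vanishes at the ends, and $g+h$ is convex by Lemma \ref{bend}. Integration by parts gives
$$\int(|\gamma'|^2-h'^2)=\ell+\int(g-h)'(g+h)'\le\ell .$$
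Now apply Lemma \ref{foot} and the Cauchy--Schwarz inequality.
\end{proof}

We also need a planar fact, proved in the Appendix.

\begin{lemma}\label{planar}
Let $\tau$ be a $T$-periodic Lipschitz function with $\tau''+\tau\ge0$ in the sense of distributions. If $T<2\pi$, then
$$\int_0^T\frac{(1+\tau^2+\tau'^2)^{1/2}}{1+\tau^2}<2\pi .$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{gauss}]
We verify (F2) by induction on the dimension. Near a point of a stable ray, $\C$ is a product $\R\times\C'$, and $\varphi(t,x)=lt+\psi(x)$ up to a constant, with $|l|<1$. The squared slopes of the two summands add. Minimising $t^2+|x|^2-(lt+\psi(x))^2$ over $t$ gives $|x|^2-\psi(x)^2/(1-l^2)$. So the normal cone of the ray in $\C^\varphi$ is the deformation of $\C'$ by $\psi/\sqrt{1-l^2}$, and it is CAT(0) by induction.

Suppose that $\gamma$ is a closed geodesic of length $T<2\pi$ in the unit sphere of $\C^\varphi$, parametrised by $Q$-length. With $g=\varphi\circ\gamma$ we have, in the metric of $\C$,
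$$|\gamma|^2=1+g^2,\qquad|\gamma'|^2=1+g'^2 .$$
Apply Lemma \ref{bend} to straight segments in the flat sectors over short arcs of $\gamma$. It shows that whenever $|c|\le1$,
\begin{equation}\label{subsol}
h=g-\ip\gamma c\quad\text{satisfies}\quad h''+h\ge0,\quad\text{and hence}\quad\textstyle\int h\ge0 .
\end{equation}
We claim that there are a $T$-periodic Lipschitz curve $\zeta$ in a CAT(0) cone and a function $\tau$ with
\begin{equation}\label{frame}
\tau''+\tau\ge0,\quad|\zeta|^2=1+\tau^2,\quad|\zeta'|^2\le1+\tau'^2,\quad\textstyle\int\ip\zeta z\le0\ \text{ for all }z .
\end{equation}
If the barycentre of $\gamma$ in $\C$ is the apex, take $\zeta=\gamma$ and $\tau=g$.

Otherwise let $c$ be the unit vector towards the barycentre. It maximises $\int\ip\gamma c$. Let $\C_c$ be the tangent cone at $c$ to the unit sphere of $\C$. For $x\in\C$ let $x^\perp\in\C_c$ point towards $x$ and have length $|x|\sin\angle(x,c)$. The map $x\mapsto(\ip xc,x^\perp)\in\R\times\C_c$ preserves norms, and it is 1-Lipschitz by CAT(1) comparison. The first variation of $c$ gives $\int\ip{\gamma^\perp}v\le0$ for all $v\in\C_c$. Put $u=\ip\gamma c$ and $b=\int u/\int g$; by \eqref{subsol}, $0<b\le1$. If $b<1$, apply a Lorentz transformation:
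$$\zeta=\Big(\frac{u-bg}{\sqrt{1-b^2}},\ \gamma^\perp\Big),\qquad\tau=\frac{g-bu}{\sqrt{1-b^2}} .$$
These satisfy \eqref{frame}. If $b=1$, then $h=g-u$ has integral zero, so $h''+h=0$. Since $T<2\pi$ this forces $h=0$, and we take $\zeta=\gamma^\perp$ and $\tau=0$. The claim is proved.

By \eqref{frame} the curve $\zeta/|\zeta|$ has speed at most $(1+\tau^2+\tau'^2)^{1/2}/(1+\tau^2)$. By Lemma \ref{planar} its length is less than $2\pi$. Let $z_1,z_2$ divide it into halves of equal length. Then $\angle(\zeta,z_1)+\angle(\zeta,z_2)<\pi$ everywhere, so $\ip\zeta{z_1+z_2}>0$ by \eqref{sum}. This contradicts \eqref{frame}.
\end{proof}

\section{Nonpositive curvature of sparse graphs}\label{sparse}

\begin{theorem}\label{upper}
If $p=N^{-\beta+o(1)}$ with $0<\beta<1$, then a.a.s.
$$\lambda(G(N,p))\le1-\beta+o(1).$$
\end{theorem}

The target space will be assembled from the following cones. Let $S$ be a finite set with weights $w_s>0$. Let $R_1,\dots,R_m$ be nonempty subsets of $S$, called \emph{relations}, with weights $c_i>0$. The function
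$$\delta(A)=\sum_{s\in A}w_s-\sum_{R_i\subseteq A}c_i$$
is submodular. Assume that $\delta(A)>0$ for $A\ne\emptyset$. A set $A$ is a \emph{flat} if $\delta(B)>\delta(A)$ for all $B\supsetneq A$. The closure $\cl A$ is the largest minimiser of $\delta$ among supersets of $A$. It is the smallest flat containing $A$, and $\rho(A)=\delta(\cl A)$ is monotone and submodular.

Let $\C_\delta$ consist of the functions $u:S\to[0,\infty)$ all of whose superlevel sets are flats. Its cells are spanned by the indicators of chains of nonempty flats. We give them the inner product $\ip{1_A}{1_B}=\delta(A)$ for $A\subseteq B$. If $u$ has values $u_1>u_2>\cdots$ and superlevel sets $A_1\subset A_2\subset\cdots$, the metric is $\sum(\delta(A_i)-\delta(A_{i-1}))\,du_i^2$.

\begin{prop}\label{flats}
The cone $\C_\delta$ is CAT(0).
\end{prop}

\begin{proof}
For $m=0$ it is an orthant. Suppose that $\C_\delta$ is CAT(0), and add a relation $R$ of weight $c$, obtaining $\delta'$. Put $u_R=\min_Ru$; this function is linear on cells. We show that $\varphi=-\sqrt c\,u_R$ is convex and that $\C_{\delta'}=\C_\delta^\varphi$.

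Fix $t>0$, and replace every superlevel set $A$ of $u$ at a height at most $t$ by $\cl(A\cup R)$. This retracts $\C_\delta$ onto $\{u_R\ge t\}$. The retraction does not increase lengths, since $\rho(B\cup R)-\rho(A\cup R)\le\rho(B)-\rho(A)$ for $A\subseteq B$. By uniqueness of geodesics, $\{u_R\ge t\}$ is convex. By homogeneity $u_R$ is concave on the dense set where it is positive, and so everywhere.

Now put $t=u_R$, $A=\{u>t\}$ and $g=\rho(A\cup R)-\delta(A)$. To raise $u_R$ by a small $\epsilon$ one must raise $u$ by at least $\epsilon$ on $\cl(A\cup R)\setminus A$, and this suffices. Hence the slope of $\varphi$ at $u$ is $\sqrt{c/g}$. So $u$ is stable exactly when $g>c$, that is, when $A$ is a flat of $\delta'$. In that case the smaller superlevel sets are flats of $\delta'$ by submodularity, and the larger ones because they contain $R$. Every flat of $\delta'$ is a flat of $\delta$. Thus the two cones coincide, and so do their quadratic forms. Theorem \ref{gauss} applies.
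\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $0<\alpha<\beta$, an integer $K\ge3$, and then a sufficiently large constant $M$. Let $S$ consist of the vertices of the graph, with weight $1$, and its edges, with weight $\alpha$. Each incident pair $\{x,e\}$ is a relation of weight $\alpha$. If $A\subseteq S$ has vertex set $U$, spanning $e(U)$ edges of the graph, then
$$\delta(A)\ge|U|-\alpha e(U).$$
Equality holds for the set $[U]$ formed by $U$ and all edges meeting $U$.

By the first moment method, a.a.s.\ $e(U)\le|U|/\beta$ whenever $|U|\le3M$. For such sets $\delta(A)\ge(1-\alpha/\beta)|U|$. On large sets $\delta$ is negative, so we apply Proposition \ref{flats} locally. Call $A$ \emph{closed} if it has at most $M$ vertices and $\delta(B)>\delta(A)$ for every $B\supsetneq A$ with at most $M$ further vertices. A set with at most $M$ vertices and $\delta\le(1-\alpha/\beta)M$ has a closure, namely the largest minimiser of $\delta$ among supersets with at most $2M$ vertices. By submodularity, the closed subsets of a closed set $Z$ are the flats of the restriction of $\delta$ to $Z$.

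\emph{The space.} Let $\Sigma$ be the complex of chains of nonempty closed sets with $\delta<K$. Metrise the cone over it by
$$\ip{1_A}{1_B}=\delta(A)-\delta(A)\delta(B)/K,\qquad A\subseteq B .$$
The shapes belong to a finite set independent of $M$ and $N$. For closed $Z$, the subcomplex $\Sigma_Z$ of subsets of $Z$ is CAT(1). Indeed, add to $Z$ an element $*$ of weight $K+1$ and the relation $Z\cup\{*\}$ of weight $\delta(Z)+1$. The whole set then has $\delta=K$, and $\Sigma_Z$ is the link of its ray in the cone of Proposition \ref{flats}.

By (F1), a geodesic triangle of perimeter less than $2\pi$ in $\Sigma$ uses boundedly many closed sets. For $M$ large it lies in $\Sigma_Z$, where $Z$ is the closure of their union. Its sides are geodesics in $\Sigma_Z$, and distances in $\Sigma$ are no greater than in $\Sigma_Z$. Hence $\Sigma$ is CAT(1).

\emph{The map.} If $[U]$ is not closed, then some $1\le v\le M$ further vertices bring at least $v/\alpha$ further edges. For fixed $U$ of bounded size this has probability $o(1)$, independently of the edges inside $U$. So a.a.s.\ $[U]$ is closed for all but a fraction $o(1)$ of the vertices, of the edges, and of the $K$-sets $U$. Almost all $K$-sets also span no edge. Define $f(x)=1_{[x]}$ if $[x]$ is closed, and $f(x)=0$ otherwise.

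For a typical edge $e=xy$ the sets $\{e\}$, $[x]$, $[y]$, $[x,y]$ are closed, with $\delta=\alpha,1,1,2-\alpha$. The point $\frac12(1_{\{e\}}+1_{[x,y]})$ has squared distance $(1-\alpha)/2$ from $f(x)$ within a common cell, and likewise from $f(y)$. Therefore
\begin{equation}\label{energy}
\E\,d(f(x),f(y))^2\le2(1-\alpha)+o(1).
\end{equation}

\emph{The variance.} The function $\bar\rho=\min(K,\delta\circ\cl)$ is monotone and submodular. For a typical vertex $x$ put $i_x(A)=\delta(A)+1-\bar\rho(A\cup\{x\})$. Let $h_x$ be linear on cells, with $h_x(1_A)=i_x(A)-\delta(A)/K$. Extend a chain by $\emptyset$ and by a top element with $\delta=K$ and $i_x=1$. Its increments satisfy $0\le\Delta i_x\le\Delta\delta$. So the squared gradient of $h_x$ on the corresponding cell is
$$\sum\frac{(\Delta i_x)^2}{\Delta\delta}-\frac1K\le1-\frac1K=|f(x)|^2 .$$
Since also $h_x(f(x))=|f(x)|^2$, we have $h_x(z)\ge t|f(x)|^2-|f(x)|\,d(z,tf(x))$ for $t>0$. Letting $t\to\infty$ gives $h_x(z)\ge\ip z{f(x)}$.

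A typical $K$-set $U$ has $\bar\rho(U)=K$, so submodularity gives $\sum_{x\in U}i_x(A)\le\delta(A)$. Thus $\sum_{x\in U}\ip z{f(x)}\le0$ for every $z$, and the mean of $d(f(x),z)^2$ over $U$ is at least $1-1/K$. Average over $U$ and use that all degrees are $(1+o(1))Np$. Together with \eqref{energy} this gives
$$\lambda\le\frac{1-\alpha}{1-1/K}+o(1).$$
Now let $\alpha\to\beta$ and $K\to\infty$.
\end{proof}

\section{Links of large random simplicial complexes}\label{random}

For $r\ge2$ the graph $G(N,p)$ becomes $r$-ample when $Np^r$ has order $\log N$. The Chernoff bound, Proposition \ref{low} and Theorem \ref{upper} give the following.

\begin{theorem}\label{exact}
Let $r\ge2$. If $p=N^{-1/r+o(1)}$ and $Np^r/\log N\to\infty$, then $\lambda(G(N,p))\to1-1/r$ in probability.
\end{theorem}

Now let $X$ be the multi-parameter random complex of \cite{CF}; see also \cite[\S5]{EFM}. Start with $n$ potential vertices, and include each $i$-simplex whose boundary is present with probability $n^{-\alpha_i}$. Assume that $\alpha_0+2\alpha_1+\alpha_2<1$, so that the links have polynomially large degrees and classical gap tending to $1$. Costa and Farber \cite{CF} showed that a.a.s.\ $\pi_1(X)$ is trivial if $\alpha_0+3\alpha_1+2\alpha_2<1$, and nontrivial if the opposite strict inequality holds.

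\begin{theorem}\label{multi}
Under these assumptions there is $c>0$ such that a.a.s.:
\begin{enumerate}
\item[(a)] if $\alpha_0+3\alpha_1+2\alpha_2<1$, every vertex link has $\lambda\ge1/2+c$;
\item[(b)] if $\alpha_0+3\alpha_1+2\alpha_2>1$, all but a fraction $o(1)$ of the vertex links have $\lambda\le1/2-c$.
\end{enumerate}
\end{theorem}

\begin{proof}
A.a.s.\ every link has $N=n^{1-\alpha_0-\alpha_1+o(1)}$ vertices. Given its vertex set, a link is $G(N,p)$ with $p=n^{-\alpha_1-\alpha_2}=N^{-\beta+o(1)}$, where
$$\beta=\frac{\alpha_1+\alpha_2}{1-\alpha_0-\alpha_1}<1 .$$
In case (a) we have $\beta<1/2$; apply Proposition \ref{strict} and a union bound. In case (b) we have $\beta>1/2$; apply Theorem \ref{upper} and Markov's inequality.
\end{proof}

\section{Construction of almost nonpositively curved spaces}\label{groups}

We now pass from a single link to the fundamental group. A \emph{triangle complex} is a finite connected 2-complex whose faces are attached along edge paths of length $3$. It is $(\eta,M)$-\emph{sparse} if any $f\le M$ faces contain at least $(3/2+\eta)f$ distinct edges.

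\begin{theorem}\label{main}
For all $\eta,\varepsilon>0$ there is $M$ with the following property. If $X$ is an $(\eta,M)$-sparse triangle complex, then $\pi_1(X)$ acts isometrically on a connected, finite-dimensional, piecewise spherical CAT(1) complex $\Sigma$. Moreover, there is an equivariant quasi-isometric embedding $\widetilde X^{(1)}\to\Sigma$ taking each edge to a path of length at most $\varepsilon$.
\end{theorem}

In the triangular model at density $d$ there are $m\to\infty$ generators, and each cyclically reduced word of length $3$ is a relator independently with probability $m^{3d-3}$. The expected number of sets of $f$ relators using $e$ generators is $O(m^{e-3(1-d)f})$. So for $d<1/2$ and any fixed $M$ the presentation complex is a.a.s.\ $(3/2-3d,M)$-sparse.

\begin{cor}\label{zuk}
For $d<1/2$ and $\varepsilon>0$, a random triangular group a.a.s.\ satisfies the conclusion of Theorem \ref{main}.
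\end{cor}

These groups are infinite, so the apex is the only fixed point in the cone over $\Sigma$. Yet the generators move a unit vector by at most $\varepsilon$. For $d>1/3$ and small $\varepsilon$ this cannot happen in a Hilbert space \cite{Zuk}.

Here is the idea of the proof. Every bounded piece of $\widetilde X$ maps to a symplectic building, with adjacent vertices going to nearby Lagrangians. We deform these buildings twice by Theorem \ref{gauss}, so that the only subspaces to survive are those defined on small pieces. The surviving parts fit together.

We may assume that $\widetilde X$ is infinite, since otherwise $\Sigma$ can be a point. The letter $C$ denotes constants depending only on $\eta$, and \emph{bounded} means bounded in terms of $\eta$ and $\varepsilon$. The \emph{size} $|Z|$ of a subcomplex of $\widetilde X$ is its number of edges plus one. At the end we choose $M_1$ larger than the bounded quantities occurring below, none of which depends on it, and put $M=M_1^2$. All patches used will have size at most $CM_1$.

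\subsection{Patches}
Fix at most $M$ faces of $X$. By Hall's theorem their sides can be given nonnegative weights so that each face gets at least $3/2+\eta$ and each edge at most $1$. These weights pull back to subcomplexes of $\widetilde X$ and to reduced disc diagrams. So these too have $e\ge(3/2+\eta)f$ edges whenever they have $f\le M$ faces. For a diagram this says that the perimeter is at least $2\eta f$. By the local-to-global theorem \cite{Gro1,Pa}, this inequality for reduced diagrams of area at most $M_0(\eta)$ implies that every loop of length $\ell$ in $\widetilde X$ has area at most $C\ell$.

For a subcomplex $Z$ put $\delta(Z)=2e-3f$. If $f\le M$, then $\delta(Z)\ge e/C$. A \emph{patch} is a finite connected subcomplex whose $\delta$ strictly increases whenever one adds between $1$ and $M/2$ faces with their boundaries.

Given a connected $Y$, minimise $\delta$ among its supercomplexes with at most $M$ faces, and take a minimiser with the most faces and no superfluous vertices. This is a patch $\cl Y$ of size at most $C|Y|$.

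A patch $Z$ has $H_1(Z;\mathbb Z)=0$. Indeed, a simple loop in $Z$ bounds a chain with at most $C|Z|$ faces. Consider the faces of this chain outside $Z$. Each of their edges outside $Z$ occurs on at least two of their sides. So adding them does not increase $\delta$, and therefore there are none.

\subsection{Symplectic spaces}
Orient the edges of $\widetilde X$ equivariantly, and give each edge two coordinates. A face $\sigma$ then has six coordinates, with the bilinear form $\sum\pm u_iv_i$, where the signs record the orientations of its sides. Choose for every face a generic 3-dimensional subspace $P_\sigma$ of this space, using new indeterminates for each face. Let $k$ be the field generated over $\mathbb Q$ by all the indeterminates. The group $\pi_1(X)$ permutes them, and acts semilinearly on everything defined below.

For a patch $Z$ let $U(Z)$ be the space of $k$-valued functions on the coordinates of its edges which restrict to $P_\sigma$ on each face $\sigma$ of $Z$. Define $V(Z)$ in the same way from the subspaces $P_\sigma^\perp$, which are also generic. Put $H(Z)=U(Z)\oplus V(Z)$ and $N_Z=\dim H(Z)$, so that $2\delta(Z)\le N_Z\le4|Z|$.

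If $Y\subseteq Z$ are patches, Hall's theorem matches the three equations of each new face to distinct new coordinates. By genericity, the restriction $H(Z)\to H(Y)$ is onto.

For $(u,v)\in H(Z)$ the cochain $e\mapsto u_{e1}v_{e1}+u_{e2}v_{e2}$ is a cocycle. This is a generic substitute for the walls of \cite{OW}, and was suggested by the parity pairings in recent counterexamples to Kaplansky's conjectures; see \cite{LM}. The integral of the cocycle from $x$ to $y$ is a quadratic form $S_{xy}$ on $H(Z)$. Its rank does not change when $Z$ is enlarged.

\begin{lemma}\label{rank}
For vertices $x,y$ of a patch,
$$d(x,y)/C\le\operatorname{rank}S_{xy}\le4d(x,y).$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic edge path from $x$ to $y$, and compute in $Z=\cl\gamma$. The upper bound is clear. Deleting edges outside $\gamma$, together with their faces, does not decrease $\delta(Z)$. By Hall's theorem and genericity, $U(Z)$ therefore restricts injectively to $\gamma$. It suffices to show that $S_{xy}$ pairs $U(Z)$ with $V(Z)$ with rank $\dim U(Z)\ge\delta(Z)$.

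Give the two coordinates of each edge signs $s_{e1},s_{e2}\in\{\pm1\}$ whose mean is the increment of $d(x,\cdot)$ along $e$. On each face the Hermitian form $\sum\pm s_i|u_i|^2$ has signature $(3,3)$. Its 3-dimensional isotropic subspaces are Zariski dense in the complex Grassmannian, since the unitary group is Zariski dense in $GL_3(\mathbb C)$. Specialise the $P_\sigma$ to such subspaces, keeping the generic dimensions of $U(Z)$ and $V(Z)$ and the injectivity above. For $0\ne u\in U(Z)$ we then have $v=s\bar u\in V(Z)$, and
$$S_{xy}(u,v)=\sum_{e\in\gamma}\big(|u_{e1}|^2+|u_{e2}|^2\big)>0 .$$
So the specialised pairing has rank $\dim U(Z)$, and the generic rank is no smaller.
\end{proof}

Let $E(Z)=H(Z)\oplus H(Z)^*$ with the standard symplectic form. Choose a base vertex $o\in Z$ and let the Lagrangian $L_x$ be the graph of $S_{ox}:H(Z)\to H(Z)^*$. A change of base vertex is a symplectic shear, which we use as an identification. For an isotropic subspace $I$ put $j(I)=N_Z-\dim I$. Thus $j(L_x\cap L_y)=\operatorname{rank}S_{xy}$.

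For a patch $Y\subseteq Z$, take $o\in Y$ and let $J_Y\subseteq H(Z)$ be the kernel of restriction to $Y$. Then $J_Y\subseteq L_x$ for all $x\in Y$, and $J_Y^\perp/J_Y=E(Y)$. We identify the isotropic subspaces of $E(Y)$ with those of $E(Z)$ containing $J_Y$, and say that $Y$ \emph{carries} them. This preserves $j$ and is compatible with further enlargement.

\begin{lemma}\label{near}
Suppose that $I,I'\subseteq E(Z)$ are carried by $Y,Y'$. Then $Y\cup Y'$ lies in a patch of size at most $C(|Y|+|Y'|+j(I\cap I'))$.
\end{lemma}

\begin{proof}
For $x\in Y$ and $x'\in Y'$ we have
$$\operatorname{rank}S_{xx'}\le j(J_Y\cap J_{Y'})\le j(I\cap I')+N_Y+N_{Y'} .$$
Join $x$ to $x'$ by a geodesic, use Lemma \ref{rank}, and take the closure.
\end{proof}

Subspaces attached to two patches of size at most $M_1$ are called equal, or nested, if they are so in a patch containing both. By Lemma \ref{near} this can always be tested in a patch of size at most $CM_1$, so these relations are transitive.

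\subsection{The first deformation}
Fix a large integer $K$, depending on $\varepsilon$. Put $K'=100K^2+1/2$ and $D=2K'$. The cones below are defined for patches with $N_Z>D$, which can be arranged by a bounded enlargement.

Let $\mathcal B(Z)$ be the CAT(0) cone over the spherical building of nonzero isotropic subspaces of $E(Z)$. An apartment is a copy of $\R^{N_Z}$, in which a subspace $I$ is represented by a vector $e_I\in\{0,\pm1\}^{N_Z}$ with $\dim I$ nonzero entries. The $\ell^\infty$-norm defines a convex function $\nu$ on $\mathcal B(Z)$, linear on cells. On an open cell whose smallest subspace is $I$, its slope is $(\dim I)^{-1/2}$. Deforming by $\sqrt{N_Z-K'}\,\nu$ therefore gives a CAT(0) cone $\C(Z)$, whose cells are the flags with $j<K'$, and in which
\begin{equation}\label{gram}
\ip{e_I}{e_{I'}}=K'-j(I),\qquad I\subseteq I' .
\end{equation}

For $Y\subseteq Z$, the subcomplex $\C(Y)$ is convex in $\C(Z)$. Indeed, it is the fixed set of the group of symplectic maps which preserve $J_Y$ and act trivially on $J_Y^\perp/J_Y$. To see this, let $I\ne0$ be isotropic and invariant. Transvections along $J_Y$ force $I\subseteq J_Y^\perp$. The group induces on $J_Y^\perp$ every invertible map $\mathrm{id}+T$ with $T:J_Y^\perp\to J_Y$, and this forces $I\supseteq J_Y$.

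\subsection{The second deformation}
Let $w(I)$ be the least size of a patch carrying $I$. Let $w_0(I)$ be the least value of $w(\hat I)$ over isotropic $\hat I\supseteq I$. Both minima range over all patches, so they do not depend on the ambient one. Let $C_0$ bound the size of the closure of an edge, and let $W$ be large. Let $\theta(t)$ be $0$ for $t\le C_0$, be $1$ for $t\ge W$, and be linear in $\log t$ in between. For $j(I)\le D$ put
$$\kappa(I)=K\theta(w(I))+K\theta(w_0(I))-j(I)^2/D^3 .$$

\begin{lemma}\label{submod}
For a suitable bounded $W$ the following holds. Let $I\cap I'$ be a hyperplane in each of the isotropic subspaces $I,I'$, with $j(I\cap I')\le D$.
\begin{enumerate}
\item[(a)] If $I+I'$ is isotropic, then $\kappa(I\cap I')+\kappa(I+I')\le\kappa(I)+\kappa(I')$.
\item[(b)] If $I,I'$ are Lagrangian, then $2\kappa(I\cap I')\le\kappa(I)+\kappa(I')$.
\end{enumerate}
\end{lemma}

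\begin{proof}
By Lemma \ref{near} and the definitions,
$$w(I\cap I')\le CD\max(w(I),w(I')),\qquad w_0(I\cap I')\le\min(w_0(I),w_0(I')).$$
In case (a) we also have
$$w(I+I')\le\min(w(I),w(I')),\qquad w_0(I+I')\le CD\max(w_0(I),w_0(I')).$$
For the last inequality take optimal $\hat I\supseteq I$ and $\hat I'\supseteq I'$. Lemma \ref{near} gives a patch $Y$ of the stated size carrying both. Then $I,I'\subseteq J_Y^\perp$, so $I+I'+J_Y$ is isotropic and carried by $Y$.

Note that $w_0=w$ on Lagrangians. So in both cases the $\theta$-terms violate the required inequality by at most $2K\log(CD)/\log(W/C_0)$. The term $-j^2/D^3$ satisfies it with a margin of $2/D^3$. Choose $W$ accordingly.
\end{proof}

Extend $\kappa$ linearly to cells. The passage from submodularity to convexity on buildings is as in \cite{Hir}. Put $a=\sqrt{K'-K}$ and $\varphi=a\nu+\kappa/a$. This function is nonnegative on $\C(Z)$, and its shapes lie in a finite set depending only on $\eta$ and $\varepsilon$.

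\begin{lemma}
The function $\varphi$ is convex on $\C(Z)$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the velocities at a break point of a geodesic of $\C(Z)$. We need $d\varphi(\alpha)+d\varphi(\beta)\ge0$. At the apex this is clear. Otherwise put the cells of $\alpha$ and $\beta$ in one apartment of $\mathcal B(Z)$. Their smallest subspaces intersect in a subspace $I$ with $j=j(I)<D$. Both cells lie in the convex cone spanned by the $e_{I'}$ with $I'\supseteq I$. Up to signs and order of coordinates, this cone is
$$x_{j+1}=\dots=x_{N_Z}=\nu,\qquad|x_1|,\dots,|x_j|\le\nu .$$
On it $\nu$ is linear. The function $\kappa$ is convex, because Lemma \ref{submod} gives convexity across each interior wall. Moreover $\kappa$ is $(4K+2)$-Lipschitz for the $\ell^\infty$-norm, since $|\kappa(I)|$ and the total variation of $\kappa$ along a flag are each at most $2K+1$.

Put $\xi=\alpha+\beta$ in the apartment. Lemma \ref{bend}, for the first deformation, gives $|\xi|\le\sqrt{N_Z-K'}\,d\nu(\xi)$. Hence $d\nu(\xi)\ge0$ and $\xi_1^2+\dots+\xi_j^2\le(j-K')\,d\nu(\xi)^2$. It follows that $\|\xi\|_\infty\le\sqrt{K'}\,d\nu(\xi)$, and
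$$d\varphi(\alpha)+d\varphi(\beta)\ge\big(a-(4K+2)\sqrt{K'}/a\big)\,d\nu(\xi)\ge0.\qedhere$$
\end{proof}

Thus $\C(Z)^\varphi$ is CAT(0). By \eqref{gram}, its inner products for $I\subseteq I'$ are
\begin{equation}\label{final}
Q(e_I,e_{I'})=K-j(I)-\kappa(I)-\kappa(I')-\kappa(I)\kappa(I')/a^2 .
\end{equation}
If $w(I)\ge W$, then $\kappa(I)\ge K-1$ and $Q(e_I,e_I)<0$. So every stable cell is \emph{small}, meaning that it is carried by a patch of size less than $W$.

For an edge $xy$ of $Z$, the cell of $L_x\cap L_y\subseteq L_x$ is stable. To check this, let $\varphi_0\le\varphi$ be obtained by dropping the $\theta$-terms. The two functions agree on this cell, so it suffices to bound the slope of $\varphi_0$. On a neighbouring cell the metric \eqref{gram} is $(K'-j)\,d\nu^2+\sum_{i\le j}dx_i^2$, with $0\le x_i\le\nu$. At our points $x_i=\nu$ for all but at most four $i$. Hence the slope of $a\nu$ is at most
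$$\sqrt{\frac{K'-K}{K'-4}}\le1-\frac{K-4}{2K'} .$$
The remaining term of $\varphi_0$ is Lipschitz with constant at most $\sqrt2/(aD)<1/(2K')$. So the slope is less than $1$. By \eqref{final}, the spherical path $L_x,\ L_x\cap L_y,\ L_y$ has length $O(K^{-1/2})$. We choose $K$ to make it less than $\varepsilon$.

Finally we multiply $\varphi$ by a constant slightly larger than $1$, independent of $Z$, so that no slope equals $1$. The conclusions of the last two paragraphs are unaffected, and the lemmas of \S\ref{deform} apply.

\subsection{Gluing}
Call a small cell \emph{good} if it is stable in $\C(Z)$ for every patch $Z$ of size at most $M_1$ which carries it. Instability persists when the patch is enlarged.

\begin{lemma}\label{witness}
A small cell which is not good is unstable in a patch of bounded size.
\end{lemma}

\begin{proof}
Let $q$ be a point of the cell which is unstable in $\C(Z)$, and let $q'$ be its foot. Then $\varphi(q')+d(q,q')<\varphi(q)$. If $q'$ is the apex, any patch carrying the cell will do. Otherwise $q'$ lies in a small cell, and the geodesic $qq'$ avoids the apex because $\varphi\ge0$. By (F1) it passes through boundedly many cells, consecutive ones sharing a ray. So the smallest subspaces of the cells of $q$ and $q'$ have an intersection with bounded $j$. By Lemma \ref{near}, a patch $Y$ of bounded size carries both. By convexity, $d(q,q')$ is the same in $\C(Y)$ as in $\C(Z)$.
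\end{proof}

In particular, for $M_1$ large, faces of good cells are good. The good cells, with the forms $Q$, make up a conical complex $\mathcal S$ on which $\pi_1(X)$ acts isometrically.

\begin{lemma}\label{compare}
Let $Z_0$ be a patch of bounded size. The distance in $\mathcal S$ between two good points of $\C(Z_0)$ is at most their distance in $\C(Z_0)^\varphi$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic between them in $\C(Z_0)^\varphi$. It meets boundedly many cells. Consider sequences of cells, in patches of size at most $M_1$ containing $Z_0$, which start with a cell of $\gamma$ and end with a small cell, consecutive cells sharing a ray. We restrict to the bounded length supplied by (F1) for geodesics avoiding the apex. These sequences fall into boundedly many types, where the type records the first cell and the shapes and gluings of all the cells. Choose one sequence of each type. By Lemma \ref{near}, some patch $Z_1\supseteq Z_0$ of bounded size carries all their last cells.

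Let $Z\supseteq Z_1$ have size at most $M_1$, let $p\in\gamma$, and let $q$ be the foot of $p$ in $\C(Z)$. If $q$ is not the apex, copy the geodesic $pq$ into the chosen sequence of its type. We obtain a path of the same length from $p$ to a point $q'\in\C(Z_1)$ with $\varphi(q')=\varphi(q)$. Since $\C(Z_1)$ is convex in the cone of any larger patch, $d(p,q')\le d(p,q)$. By uniqueness of the foot, $q=q'\in\C(Z_1)$.

Thus the feet of $\gamma$ in $\C(Z_1)$ are stable in every such $Z$. By Lemma \ref{witness} they are good. By Lemma \ref{enlarge} they form a path no longer than $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Map each edge $xy$ of $\widetilde X$ to the good path $L_x,\ L_x\cap L_y,\ L_y$. This is equivariant, and the path has length at most $\varepsilon$. Let $\Sigma$ be the component of the unit sphere of $\mathcal S$ containing the image.

A geodesic triangle of perimeter less than $2\pi$ in $\Sigma$ meets boundedly many simplices. By Lemma \ref{near} they are carried by a patch $Z_0$ of bounded size, so the triangle lies in the CAT(1) unit sphere of $\C(Z_0)^\varphi$. By Lemma \ref{compare}, distances between its points are at least as large there as in $\Sigma$. Hence its sides remain geodesics, and the CAT(1) inequality there implies the same inequality in $\Sigma$.

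Finally, by Lemma \ref{near}, patches of size less than $W$ which carry equal or adjacent vertices of $\Sigma$ are a bounded distance apart. By (F1), a geodesic of length $\ell$ in $\Sigma$ meets $O(\ell+1)$ simplices. Therefore $d(x,y)=O(d_\Sigma(L_x,L_y)+1)$, and the map is a quasi-isometric embedding.
\end{proof}

\appendix
\section{Proof of Lemma \ref{planar}}

Suppose that the integral is at least $2\pi$. For $\tau=0$ it equals $T<2\pi$. After multiplying $\tau$ by a constant in $(0,1]$, we may therefore assume that it equals $2\pi$. Let $\omega$ be a primitive of the integrand. Then
$$\Gamma=\big(\sqrt{1+\tau^2}\cos\omega,\ \sqrt{1+\tau^2}\sin\omega,\ \tau\big)$$
is a closed unit speed curve of length $T$ in the de Sitter plane of $\R^{2,1}$. Regard $g=\tau/\sqrt{1+\tau^2}$ as a $2\pi$-periodic function of $\omega$. Its derivative is
$$g_\omega=\frac{\tau'}{\sqrt{1+\tau^2}\sqrt{1+\tau^2+\tau'^2}} .$$
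This is increasing in $\tau'$, and $g^2+g_\omega^2<1$. The function $\tau'$ has bounded variation, and its jumps are upward, so the same holds for $g_\omega$. Away from the jumps the chain rule gives
$$g_{\omega\omega}+g=\frac{(1+\tau^2)^{3/2}}{(1+\tau^2+\tau'^2)^2}\,(\tau''+\tau)\ge0 .$$
So $g$ is the support function of a compact convex set $P$ in the open unit disc. View the disc as the Klein model of the hyperbolic plane. Then $\Gamma$ is the curve of supporting lines of $P$, and its length is the total geodesic curvature of $\partial P$. By the Gauss--Bonnet formula, $T=2\pi+\operatorname{area}P\ge2\pi$, a contradiction. \qed

\end{document}
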